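\documentclass[12pt,a4paper]{amsproc}
\usepackage{amssymb}

\newcommand{\V}{{\mathfrak V}}
\newcommand{\A}{{\mathfrak A}}
\newcommand{\Ni}{{\mathfrak N}}
\newcommand{\B}{{\mathfrak B}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\rr}{{\mathbf r}}
\newcommand{\so}{{\mathbf s}}
\newcommand{\var}[1]{\mathrm{var}\left(#1\right)}
\newcommand{\Wr}{\,\mathrm{Wr}\,}
\newcommand{\Wrr}{\,\mathrm{wr}\,}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Fi}{Fi}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\oS}{\overline{\mathrm{Sym}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
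\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The classification problem for metabelian varieties]
{On the classification problem for metabelian varieties of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bryce classified the subvarieties of $\A_m\A_n$ under the condition that no prime $p$ satisfies $p\mid m$ and $p^2\mid n$. We prove that all the remaining cases are wild. More generally, the subvariety lattice of a metabelian variety $\V$ is wild if and only if $\V$ contains $\A_p\A_{p^2}$ for some prime $p$. Its intervals then encode pairs of matrices up to simultaneous similarity, and its existential theory is undecidable. Otherwise the lattice satisfies a weak distributive law and, if $\V$ has finite exponent, embeds in a power of one finite lattice. The classification of the varieties generated by two-generator metabelian groups is also wild. This answers Problem~8.54 of the Kourovka Notebook.
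\end{abstract}

\maketitle

\section*{Introduction}

\noindent
By a theorem of Cohen~\cite{Cohen} every variety of metabelian groups is finitely based, and it is natural to ask for a list of these varieties. Houghton described the subvarieties of $\A_m\A_n$ for coprime $m,n$ (see~\cite[54.42]{HN}). Kov\'acs and Newman treated $\A_{p^u}\A_p$ and the torsion-free metabelian varieties~\cite{KN,KN2}. Bryce~\cite{Bryce} covered all $\A_m\A_n$ in which $m$ is {\it nearly prime} to $n$, that is, $p^2\nmid n$ for every prime $p\mid m$. Hanna Neumann considered arbitrary $m$ and $n$ to be within reach~\cite{HN}. However, Brooks~\cite{Brooks} found that the subvariety lattice of $\A_3\A_9$ is not distributive, and the general case remained open. Mikaelian~\cite{M1,M2} studied those subvarieties of such products which are generated by wreath products; the second of these papers also gives the history of the question. Problem~8.54 of the Kourovka Notebook~\cite{Kourovka}, recorded by Ol'shanskii, asks (a)~to classify the metabelian varieties, or to show that this problem is in some sense wild, and (b)~to classify the varieties generated by two-generator metabelian groups.

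We show that both problems are wild, and we determine exactly where wildness begins: {\it the lattice of subvarieties of a metabelian variety $\V$ is wild if and only if $\V$ contains $\A_p\A_{p^2}$ for some prime $p$; for $d\ge2$, the lattice of its subvarieties generated by $d$-generator groups is wild if and only if $\V$ contains $\A_p\A$ for some prime $p$} (Theorems~\ref{Main} and~\ref{ThRank}). In particular, the products $\A_m\A_n$ which are not wild are precisely those treated by Bryce.

The meaning of ``wild'' is fixed in Definition~\ref{DefWild}. Concretely, we attach to each pair of square matrices over $\F_p$ a finite interval of nilpotent subvarieties of $\A_p\A_{p^2}$, so that {\it two intervals are isomorphic if and only if the pairs are simultaneously similar}. Moreover, {\it no algorithm decides whether a finite system of equations and inequations in joins and meets has a solution in metabelian varieties} (Theorem~\ref{ThUndec}). On the other side of the boundary the lattice satisfies a weak distributive law. If the exponent is finite, its members are determined by invariants with values in a single finite lattice, and joins and meets are computed coordinatewise.

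Both halves of the proof pass from laws to permutation modules of symmetric groups. In a non-trivial commutator of $\A_p\A_{p^2}$ many variables may occur once, while many others occur $p$ times. Over $\F_p$ the commutator is linear in the variables of both kinds. This produces the permutation module on the large subsets of a large set, which is wild enough for our purpose. If $\A_p\A_{p^2}$ is excluded, the number of variables of the second kind is bounded, and the permutation modules which arise have bounded length. After the preparatory Section~\ref{S1}, these cases and the case of bounded rank are considered in Sections~\ref{S2}--\ref{S4}, each ending with its own theorem.

Our notation for varieties is that of~\cite{HN}. Thus $\A$, $\A_n$, $\Ni_c$, $\B_n$ consist of the abelian groups, the abelian groups of exponent dividing $n$, the groups of class at most $c$, and the groups of exponent dividing $n$. We write $F_n(\V)$ for the free group of rank $n$ in $\V$, and $\Fi(G)$ for the lattice of fully invariant subgroups of $G$. The lattice $L(\V)$ of subvarieties of $\V$ is dual to $\Fi(F_\infty(\V))$. The subvarieties generated by $d$-generator groups form, under inclusion, a lattice $L_d(\V)$ dual to $\Fi(F_d(\V))$. A {\it verbal section} of a relatively free group $F$ is an abelian factor $U/W$ with $U,W\in\Fi(F)$. It is a module for the monoid $\End F$, and its submodule lattice is the interval $[W,U]$. Operators act on the right, $p$ is a prime, $k=\F_p$, and $\Sigma_N$ is the symmetric group. We use without further reference Hall's theorems that finitely generated metabelian groups satisfy the maximal condition on normal subgroups and are residually finite~\cite{Hall1,Hall2}. The facts on tilting modules which we quote can be found in~\cite[II.E]{Jantzen} and~\cite{Donkin}.

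\section{Wild lattices and operator modules}
\label{S1}

\noindent
By a {\it triple} over $k$ we mean three linear maps $\xi_1,\xi_2,\xi_3\colon A\to B$ of finite-dimensional spaces, whose kernels intersect trivially and whose images span $B$. Let
$$
\Lambda=k\oplus J,\qquad J=k\xi_1\oplus k\xi_2\oplus k\xi_3,\qquad J^2=0 .
$$
A triple makes $A\oplus B$ a $\Lambda$-module with radical and socle both equal to $B$. In a finite modular lattice, denote by $\rr$ the meet of the coatoms and by $\so$ the join of the atoms. We write $\Sub$ for lattices of subspaces or submodules.

\begin{definition}
\label{DefWild}
A finite modular lattice $K$ {\it carries} a triple if $[\rr,1]$ and $[0,\so]$ can be identified with $\Sub A$ and $\Sub B$ in such a way that, for all $A'\le A$ and $B'\le B$,
\begin{equation}
\label{carry}
A'J\le B'\iff z\vee\rr\ge A'\ \text{ and }\ z\wedge\so\le B'\ \text{ for some } z\in K .
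\end{equation}
A lattice is {\it wild} if, for some $p$, every triple over $\F_p$ is carried by one of its finite intervals.
\end{definition}

The dual of $K$ carries the transposed triple. So wildness is self-dual, and we may work with fully invariant subgroups in place of varieties. The first lemma connects the definition with pairs of matrices. Let $\ell_1,\ell_2,\ldots,\ell_{p^2+p+1}$ be the one-dimensional subspaces of $J$. For $n\times n$ matrices $\alpha,\beta$ over $k$ consider the triple
$$
\tau(\alpha,\beta)=(1,\alpha,\beta\colon k^n\to k^n)\ \oplus\ \Lambda\ \oplus\ \bigoplus_i\,(\Lambda/\ell_i)^{i(n+1)} .
$$
Simultaneously similar pairs clearly give isomorphic triples.

\begin{lemma}
\label{Pairs}
If $\tau(\alpha,\beta)$ and $\tau(\alpha^*,\beta^*)$ are carried by isomorphic lattices, then the pairs $(\alpha,\beta)$ and $(\alpha^*,\beta^*)$ are simultaneously similar.
\end{lemma}

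\begin{proof}
Let $A,B$ and $A^*,B^*$ be the spaces of the two triples. Their dimensions are at least $3$, and $k$ is a prime field. By the fundamental theorem of projective geometry the lattice isomorphism induces linear isomorphisms $f\colon A\to A^*$ and $g\colon B\to B^*$. In particular the matrices have the same size $n$. By~\eqref{carry}, $(aJ)g=(af)J$ for all $a\in A$.

We claim that a linear map $\theta\colon A\to B$ with $a\theta\in aJ$ for all $a$ is induced by an element of $J$. Let $a_0$ generate the summand $\Lambda$. Subtracting an element of $J$, we may assume $a_0\theta=0$. If $a\in A$ belongs to the sum of the other summands, so does $a\theta$. Also $a\theta=(a_0+a)\theta=(a_0+a)\xi$ for some $\xi\in J$. Hence $a_0\xi=0$, so $\xi=0$ and $a\theta=0$. This proves the claim.

Consequently $f\xi g^{-1}=\sigma(\xi)$ for a linear automorphism $\sigma$ of $J$. For $0\ne\xi\in\ell_i$, the kernel of $\xi$ on $A$, or on $A^*$, has dimension between $i(n+1)$ and $i(n+1)+n$. Thus $\sigma$ fixes every $\ell_i$ and is scalar. After rescaling $g$ we obtain an isomorphism of the triples. By the Krull--Schmidt theorem $(1,\alpha,\beta)\cong(1,\alpha^*,\beta^*)$, as required.
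\end{proof}

\begin{lemma}
\label{Surj}
Let $\pi\colon K\to K'$ be a surjective homomorphism of finite modular lattices, under which only $0$ goes to $0$ and only $1$ goes to $1$. Then $\pi$ maps $[0,\so]$ and $[\rr,1]$ isomorphically onto the corresponding intervals of $K'$.
\end{lemma}

\begin{proof}
Atoms go to atoms, and each atom of $K'$ is the image of any atom lying below one of its preimages. So $\pi$ maps $[0,\so]$ onto the corresponding interval. The interval $[0,\so]$ is relatively complemented. If $u<v$ in it had the same image, a complement of $u$ in $[0,v]$ would go to $0$. The second statement is dual.
\end{proof}

Let $M$ be a finite module and $R$ the ring of endomorphisms of $M$ induced by its operators. We call $M$ {\it $t$-rich} if there are an idempotent $e\in R$ and a section of the $eRe$-module $Me$ on which $eRe$ induces the ring $\Lambda$, and which is free of rank $t$ over $\Lambda$.

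\begin{lemma}
\label{Rich}
{\rm(1)} If $e_0\in R$ is an idempotent and some section of the $e_0Re_0$-module $Me_0$ is $t$-rich, then $M$ is $t$-rich.

{\rm(2)} If $M$ is $t$-rich, then each triple with $\dim A\le t$ is carried by an interval of $\Sub M$. Isomorphic triples receive isomorphic intervals.
\end{lemma}

\begin{proof}
Statement (1) holds because idempotents lift along surjections of finite rings.

For (2), the module $Y=A\oplus B$ is a quotient of $\Lambda^t$, so $Y=X/X'$ for some $eRe$-submodules $X'\le X$ of $Me$. Let $W$ be the largest submodule of $XR$ with $We\le X'$, and put $Z=XR/W$. Then $Ze=Y$, this subset generates $Z$, and $e$ annihilates no non-zero submodule of $Z$. Hence $Z$ is the quotient of $Y\otimes_{eRe}eR$ by its largest submodule annihilated by $e$, and so depends only on $Y$.

The lattice $\Sub Y$ carries the triple. Indeed, if a submodule $z$ satisfies $z+B\ge A'$, then $z\cap B\ge A'J$, with equality for $z=A'+A'J$. The map $Z_0\mapsto Z_0e$ from $\Sub Z$ onto $\Sub Y$ satisfies the hypotheses of Lemma~\ref{Surj}. So~\eqref{carry} holds in $\Sub Z$ too.
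\end{proof}

The opposite behaviour is expressed by the laws
\begin{equation}
\tag{$D_h$}
x\vee\bigwedge_{i=0}^h y_i\ =\ \bigwedge_{j=0}^h\Big(x\vee\bigwedge_{i\ne j}y_i\Big),
\end{equation}
the duals of the weak distributive laws of Huhn~\cite{Huhn}. The law $(D_1)$ is distributivity. The law $(D_h)$ fails in $\Sub k^{h+1}$: take the coordinate hyperplanes for the $y_i$, and the hyperplane of vectors with zero sum for $x$. Therefore {\it a wild lattice satisfies none of the laws $(D_h)$}. We need the following form of Huhn's criterion.

\begin{lemma}
\label{Huhn}
Let $F$ be a finitely generated relatively free metabelian group. If $(D_h)$ fails in the dual of $\Fi(F)$, then $F$ has a verbal section which is a direct sum of $h+1$ isomorphic simple modules.
\end{lemma}

\begin{proof}
There are $X,Y_0,\ldots,Y_h\in\Fi(F)$ such that $X\cap Y\ne\prod_j(X\cap Y^{(j)})$, where $Y=\prod_iY_i$ and $Y^{(j)}=\prod_{i\ne j}Y_i$. By the maximal condition, the factor of the first subgroup by the second has a simple operator quotient $S$, necessarily abelian. Each $Y/Y^{(j)}$ contains a copy of $(X\cap Y)/(X\cap Y^{(j)})$, and thus has $S$ as a section. Finally, $Y$ maps onto the direct product of the groups $Y/Y^{(j)}$.
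\end{proof}

\section{The case of the variety $\A_p\A_{p^2}$}
\label{S2}

\subsection{A permutation module}
The endomorphism rings of the tilting modules for $SL_2$ are known in general (see~\cite{TW}). We compute the one which we need, together with its action on a weight space.

\begin{lemma}
\label{PermRich}
Let $l=t+4$, $a=p^l$, $b=p+p^2+\cdots+p^{l-1}$ and $N=a+b$. The permutation module of $k\Sigma_N$ on the $a$-element subsets of $\{1,\ldots,N\}$ is $t$-rich.
\end{lemma}

\begin{proof}
Let $G$ be the group scheme $SL_2$ over $k$, let $E=\langle x,y\rangle$ be its natural module, and let $[i]$ denote the $i$-th Frobenius twist. Our permutation module is the weight space of weight $a-b$ in $E^{\otimes N}$. We use the following facts.
\begin{itemize}
\item Tensor products of tilting modules are tilting. If $Y$ is tilting, so is $\Sym^{p-1}E\otimes Y^{[1]}$ \cite[II.3.19, II.E]{Jantzen}.
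\item The indecomposable tilting module of highest weight $N$ is a direct summand of $E^{\otimes N}$.
\item If a tilting module has character $\sum c_j\chi(j)$, where $\chi(j)$ is the character of $\Sym^jE$, then its endomorphism ring has dimension $\sum c_j^2$.
\item The map $k\Sigma_N\to\End_G(E^{\otimes N})$ is surjective~\cite{CP}.
\end{itemize}

Put $W=E\otimes\Sym^{p-1}E$. Let $\varepsilon\in\End_GW$ be the multiplication $W\to\Sym^pE$ followed by $f\mapsto x\otimes\partial_xf+y\otimes\partial_yf$. By Euler's identity $\varepsilon^2=0$. The map $\varepsilon$ annihilates $x\otimes x^{p-1}$. It is non-zero on the weight space $U=\langle x\otimes x^{p-2}y,\ y\otimes x^{p-1}\rangle$, which is therefore free of rank one over $k[\varepsilon]/(\varepsilon^2)$.

By induction on $l$ the module $T=W\otimes W^{[1]}\otimes\cdots\otimes W^{[l-1]}$ is tilting. Its highest weight is $N$, and its character is
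$$
\chi(p^l-1)\prod_{i=0}^{l-1}(z^{p^i}+z^{-p^i})=\sum\chi(p^l-1\pm1\pm p\pm\cdots\pm p^{l-1}).
$$
The $2^l$ weights on the right are distinct and non-negative, so $\dim\End_GT=2^l$. If $\varepsilon_i$ denotes $\varepsilon$ acting on $W^{[i]}$, we conclude that
$$
\End_GT=k[\varepsilon_0,\ldots,\varepsilon_{l-1}]/(\varepsilon_0^2,\ldots,\varepsilon_{l-1}^2).
$$
This ring is local, so $T$ is indecomposable. Hence $T\cong E^{\otimes N}e$ for an idempotent $e\in k\Sigma_N$, and $ek\Sigma_Ne$ induces all of $\End_GT$.

The subspace $(x\otimes x^{p-1})\otimes U^{[1]}\otimes\cdots\otimes U^{[l-1]}$ has weight $p+(p-2)b=a-b$. It is the regular module of the ring $\End_GT/(\varepsilon_0)$. For the ideal $I=(\varepsilon_4,\ldots,\varepsilon_{l-1})$ of this ring, the section $I/\big(I^2+(\varepsilon_1,\varepsilon_2,\varepsilon_3)^2I\big)$ is $\Lambda^t$.
\end{proof}

\subsection{Lower central factors}
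\label{Notation}
Let $V$ be a $k$-space with basis $x_1,\ldots,x_n$, and let $k[\End V]$ be the algebra of the multiplicative monoid $\End V$. Let $d_i(\lambda)\in\End V$ multiply $x_i$ by $\lambda\in k$ and fix the other basis vectors. For $N\le n$ put
$$
e_N=\prod_{i\le N}\Big(\sum_{\lambda\ne0}\lambda^{-1}\big(d_i(0)-d_i(\lambda)\big)\Big)\prod_{i>N}d_i(0)\ \in k[\End V].
$$
This idempotent fixes a tensor or symmetric monomial if the monomial involves exactly $x_1,\ldots,x_N$, each with degree $\equiv1\pmod{p-1}$. It annihilates all other monomials. Thus $V^{\otimes N}e_N$ is the space of multilinear tensors in $x_1,\ldots,x_N$. On this space $e_Nk[\End V]e_N$ induces exactly the algebra $k\Sigma_N$ of permutations of the variables, because it commutes with the regular action of the permutations of places. The same description of the operators then applies to $Qe_N$ for each section $Q$ of $V^{\otimes N}$.

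Denote by $P$ the ideal of $\Sym V$ generated by all $v^p$ with $v\in V$, and put $\oS\,V=\Sym V/P$. Note that $v\mapsto v^p$ is $k$-linear. Filtering polynomials by such ideals is a classical device; compare~\cite{Krop}.

\begin{lemma}
\label{LayerRich}
Let $a,b,N$ be as in Lemma~\ref{PermRich}, let $c=a+pb$ and $F=F_c(\A_p\A_{p^2})$. Then $\gamma_c(F)/\gamma_{c+1}(F)$ is $t$-rich.
\end{lemma}

\begin{proof}
This factor is an elementary abelian $p$-group, on which $\End F$ acts through its surjection onto $\End V$, where $V=F/F'F^p$. Let $H=F/F'F^{p^2}$, with generators $h_i$, and let $\Delta$ be the augmentation ideal of $kH$. The associated graded ring of $kH$ is $O=\Sym V/(x_1^{p^2},\ldots,x_c^{p^2})$.

Map $F$ to the group $H\ltimes(V\otimes kH)\in\A_p\A_{p^2}$ by sending the $i$-th generator to $(h_i,x_i\otimes1)$. The commutator of the $i$-th and $j$-th generators goes to $x_i\otimes(h_j-1)-x_j\otimes(h_i-1)$, and $\gamma_s(F)$ goes into $V\otimes\Delta^{s-1}$ for $s\ge2$. By multilinearity of commutators we get an $\End V$-homomorphism
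$$
\gamma_c(F)/\gamma_{c+1}(F)\to V\otimes O,\qquad
[u_1,\ldots,u_c]\mapsto(u_1\otimes u_2-u_2\otimes u_1)\,u_3\cdots u_c ,
$$
where elements of $F$ and their images in $V$ are denoted by the same letters.

Writing the exponents of monomials in base $p$, we see that the map $w\otimes v_1\cdots v_b\mapsto wv_1^p\cdots v_b^p$ is an isomorphism from $\oS\,V\otimes\oS{}^bV$ onto $P^bO/P^{b+1}O$. Hence $\gamma_c(F)/\gamma_{c+1}(F)$ has a section
$$
Q\le V\otimes\oS{}^{a-1}V\otimes\oS{}^bV
$$
containing all elements $(u_1\otimes u_2-u_2\otimes u_1)u_3\cdots u_a\otimes v_1\cdots v_b$. The module on the right is a quotient of $V^{\otimes N}$. Its image under $e_N$ has the basis
$$
w_{I,i}=x_i\otimes\prod_{j\in I\setminus\{i\}}x_j\otimes\prod_{j\notin I}x_j,\qquad i\in I\subseteq\{1,\ldots,N\},\quad|I|=a .
$$
The space $Qe_N$ contains all differences $w_{I,i}-w_{I,j}$. Since $p\mid a$, it contains the sums $\sum_{i\in I}w_{I,i}$. These span the permutation module of Lemma~\ref{PermRich}, and Lemma~\ref{Rich}(1) applies.
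\end{proof}

A variety of class at most $c$ is generated by its free group of rank $c$~\cite[35.12]{HN}. So the intervals of $\Sub(\gamma_c(F)/\gamma_{c+1}(F))$ are dual to intervals of $L(\A_p\A_{p^2})$. Lemmas~\ref{Pairs}, \ref{Rich} and~\ref{LayerRich} now give:

\begin{theorem}
\label{ThWild}
For every prime $p$ the lattice of nilpotent subvarieties of $\A_p\A_{p^2}$ is wild. The intervals constructed for the triples $\tau(\alpha,\beta)$, with $t=\dim A$, are isomorphic if and only if the corresponding pairs of matrices are simultaneously similar.
\end{theorem}

\section{The case of groups with a bounded number of generators}
\label{S3}

\noindent
With only two variables the symmetric groups are no longer available, and we use a congruence quotient of the monoid $M_2(\Z)$ instead. This monoid acts by substitutions on $\Omega=k[x^{\pm1},y^{\pm1}]$. Put $X=x-1$, $Y=y-1$ and $\m=(X,Y)$. Call a matrix {\it singular} if $p$ divides its determinant. The non-singular matrices map onto $GL_2(k)\times C_p$ by
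$$
g\mapsto(g\bmod p,\ \delta(g)),\qquad\delta(g)=(\det g)^{p-1}\bmod p^2 .
$$

By a {\it layer} we mean an $M_2(\Z)$-module $I/I'$, where $I$ and $I'$ are invariant ideals containing a power of $\m$, and $\m I\le I'\le I$. Sections of layers are layers. For a power $q$ of $p$ let $I^{[q]}$ be the ideal generated by the $q$-th powers of elements of $I$. As $\Omega$ is free over its subring of $q$-th powers, for each layer the map $f\otimes h\mapsto fh^q$ is an isomorphism
\begin{equation}
\label{Frob}
(\Omega/\m^{[q]})\otimes(I/I')\cong I^{[q]}/(I')^{[q]} .
\end{equation}
It respects substitutions, and multiplication by $\Omega$ takes place in the first factor. Taking $q$ large, we see that tensor products of layers are layers.

\begin{lemma}
\label{FreeLayer}
For each $t$ there is a layer which is annihilated by the singular matrices, and on which the other matrices act through $PGL_2(k)\times C_p$ as on a free module of rank $t$.
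\end{lemma}

\begin{proof}
The truncated logarithm $\ell(u)=\sum_{i=1}^{p-1}(-1)^{i-1}(u-1)^i/i$ is additive on the group $\langle x,y\rangle$ modulo $\m^p$. Put $s=p^2+p$ and
$$
L=X^{p^2}\ell(y)-Y^{p^2}\ell(x).
$$
Then $L^g\equiv(\det g)L\pmod{\m^s}$ for all $g\in M_2(\Z)$, so the ideal $I=\Omega L+\m^s$ is invariant. Let $g=1+p(c_{ij})$. Modulo $\m^{p+1}$ this substitution adds $c_{11}X^p+c_{12}Y^p$ to $X$ and to $\ell(x)$, and similarly for $y$. Therefore
$$
L^g-L\equiv h^p\pmod{\m^{s+1}},\qquad h=X^p(c_{21}X+c_{22}Y)-Y^p(c_{11}X+c_{12}Y).
$$
Suppose that $g$ acts trivially on $I/\m I$. Then $h^p$ is divisible by the leading form $X^{p^2}Y-XY^{p^2}$ of $L$. This form has $p^2+1$ distinct linear factors over $\F_{p^2}$, whereas $\deg h=p+1$. So $h=0$ and $g\equiv1\pmod{p^2}$.

Let $V=\m/\m^2$. Since $p^3\ge s+1$, the non-singular matrices act on the layer $W=V\otimes(I/\m I)$ through $\Gamma=GL_2(\Z/p^3)$. Let $\Gamma_0$ be the subgroup acting by scalars. An element $g\in\Gamma_0$ is scalar on both factors, so $g^{p-1}$ is trivial on both, and $g^{p-1}\equiv1\pmod{p^2}$. Thus $\delta(g)=1$, and $\Gamma/\Gamma_0$ maps onto $PGL_2(k)\times C_p$.

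We now use the classical argument on tensor powers. Over the algebraic closure of $k$ choose a vector $w$ which is an eigenvector of no element of $\Gamma\setminus\Gamma_0$. Its images under coset representatives of $\Gamma_0$ are pairwise non-proportional, so their $j$-th tensor powers are linearly independent for large $j$. If also $(p-1)\mid j$, then $W^{\otimes j}$ is a faithful module for the algebra $k[\Gamma/\Gamma_0]$. A sufficiently large direct multiple of it therefore has the required free module as a section.

Finally, let $\omega=X\otimes Y-Y\otimes X$. The vector $\omega\otimes\omega\in V^{\otimes4}$ and its image under the exchange of the two middle places span a two-dimensional layer on which $g$ acts as $(\det g)^2$. On its tensor powers of degree divisible by $p-1$, singular matrices act as $0$ and the others as $1$. Tensoring $W^{\otimes j}$ with these layers provides the direct multiples which we need.
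\end{proof}

\begin{lemma}
\label{TwoRich}
Let $F=F_2(\A_p\A)$. For each $t$ the module $F'/\gamma_c(F)$ is $t$-rich if $c$ is large enough.
\end{lemma}

\begin{proof}
The $\Omega$-module $F'$ is freely generated by $[x,y]$, and $\gamma_c(F)$ corresponds to $\m^{c-2}$. An endomorphism of $F$ with matrix $g$ acts on $F'=\Omega$ by $f\mapsto jf^g$, where $j$ is the image of $[x,y]$ and $j\equiv\det g\pmod\m$. So invariant ideals are fully invariant subgroups.

Let $W$ be the layer of Lemma~\ref{FreeLayer}. By~\eqref{Frob}, $M=(\Omega/\m^{[p]})\otimes W$ is a section of $F'/\gamma_c(F)$ for large $c$. Endomorphisms with singular matrix annihilate $M$. For the others $j$ acts invertibly, and the inner automorphisms supply all multiplications by $\Omega$. Put
$$
H=GL_2(k),\qquad\Gamma=(C_p^2\rtimes H)\times C_p .
$$
Since $\Omega/\m^{[p]}=kC_p^2$, the ring induced on $M$ is the image of $k\Gamma$, and $M$ is the module induced from the $k[H\times C_p]$-module $W$. The centre of $H$ has order prime to $p$, so $W$ and $M$ are projective. Both map onto $t$ copies of the trivial module.

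Let $e\in kH$ be a primitive idempotent of augmentation $1$. It stays primitive in $k\Gamma$, since the kernel of $k\Gamma\to kH$ is nilpotent. Hence $(ek\Gamma)^t$ is a summand of $M$, and $(ek\Gamma e)^t$ is a summand of $Me$. It remains to map the local algebra $ek\Gamma e$, whose residue field is $k$, onto $\Lambda$. For this its radical must have dimension at least $3$ modulo its square.

We have $ek\Gamma e=(eKe\oplus ekHe)\otimes kC_p$, where $K$ is the kernel of $k[C_p^2\rtimes H]\to kH$. The nilpotent ideal $eKe$ is non-zero, for it contains the sum of the elements of $C_p^2\rtimes H$. The radical of $ekHe$ is non-zero, for it contains the sum of the elements of $H$. By Nakayama's lemma each of these two direct summands contributes to the radical modulo its square. The factor $kC_p$ contributes a third dimension.
\end{proof}

\begin{theorem}
\label{ThRank}
Let $\V$ be a metabelian variety and $2\le d<\infty$. If $\V$ contains $\A_p\A$ for some prime $p$, then $L_d(\V)$ is wild. Otherwise $L_d(\V)$ satisfies one of the laws $(D_h)$. In particular, the lattice of varieties generated by two-generator metabelian groups is wild.
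\end{theorem}

\begin{proof}
The retraction of $F=F_d(\A_p\A)$ onto the subgroup on its first two generators is an idempotent operator. By Lemmas~\ref{TwoRich} and~\ref{Rich}, $F'/\gamma_c(F)$ is $t$-rich for large $c$, and $\Fi(F)$ is wild.

Groves~\cite{Groves} proved that a soluble variety containing no $\A_p\A$ lies in some $\Ni_c\B_m$. In that case $F_d(\V)$ is polycyclic, so the numbers of generators of its sections are bounded. Apply Lemma~\ref{Huhn}.
\end{proof}

\section{The case of varieties containing no $\A_p\A_{p^2}$}
\label{S4}

\noindent
Throughout this section $\V$ is a metabelian variety which contains $\A_p\A_{p^2}$ for no prime $p$.

\subsection{The action of $p$-th powers}

\begin{lemma}
\label{Law}
There are positive integers $m,r$ with the following property. If $p$ is any prime, $m'$ is the largest divisor of $m$ prime to $p$, and $g_1,\ldots,g_r\in G\in\V$, then
$(g_1^{pm'}-1)\cdots(g_r^{pm'}-1)$ annihilates $G'/(G')^p$.
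\end{lemma}

\begin{proof}
We may take $G=F_\infty(\V)$. By the theorem of Groves quoted above, $\V\subseteq\Ni_c\B_m$ for some $c,m$. So any product of $c+1$ operators $g^m-1$ annihilates $G'$. This settles all primes not dividing $m$. Fix one of the finitely many remaining primes. Put $M=G'/(G')^p$ and $H=(G/G')^{m'}$. In the commutative ring induced on $M$ by $kH$, let $\bb_s$ be the ideal generated by all $(h-1)^s$, $h\in H$. Then $\bb_s=0$ for $s\ge(c+1)m/m'$, and we must show that $\bb_p$ is nilpotent.

Let $I_n$ be the ideal of those $f\in k[x_1^{\pm1},\ldots,x_n^{\pm1}]$ whose values on $H$ all annihilate $M$. The group $M\rtimes H$ lies in $\V$, being a section of $G\times G$. In its cartesian power indexed by the tuples $(u,h_1,\ldots,h_n)$ with $u\in M$, $h_i\in H$, the $n+1$ coordinate functions generate a split extension of the module $k[x_1^{\pm1},\ldots,x_n^{\pm1}]/I_n$. If $I_n\le(x_1^{p^2}-1,\ldots,x_n^{p^2}-1)$, this extension maps onto $C_p\Wrr C_{p^2}^n$. These wreath products together generate $\A_p\A_{p^2}$~\cite[Theorem~4.5]{M1}. So for some $n$ there is a polynomial $f\in I_n$ outside $(X_1^{p^2},\ldots,X_n^{p^2})$, where $X_i=x_i-1$.

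Every non-zero ideal of $k[X_1,\ldots,X_n]/(X_1^s,\ldots,X_n^s)$ contains the monomial $(X_1\cdots X_n)^{s-1}$. For $s\ge p^2$ we apply this to the ideal generated by $f$, and get $\bb_{s-1}^n\le\bb_s$. For $p<s<p^2$ the number $s$ is not a power of $p$, so $(x_1x_2-1)^s\notin(X_1^s,X_2^s)$. The values of this polynomial lie in $\bb_s$, whence $\bb_{s-1}^2\le\bb_s$. By downward induction $\bb_p$ is nilpotent.
\end{proof}

\subsection{Upper bounds for multiplicities}
For a finite module $M$ over a $k$-algebra $R$ and a simple module $S$ put
$$
\mu_S(M)=[M:S]\cdot\dim_k\End_RS,\qquad\mu(M)=\max_S\mu_S(M).
$$
If $e\in R$ is an idempotent, then the composition factors of $Me$ over $eRe$ are the non-zero modules $Se$, where $S$ runs over the factors of $M$, and $\mu_{Se}(Me)=\mu_S(M)$; see~\cite[\S6.2]{Green}. This allows us to add variables when estimating $\mu_S$.

\begin{lemma}
\label{Restrict}
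Let $R'$ be a subalgebra of $R$ and $M'$ an $R'$-submodule of $M$. If some $\eta\in R$ satisfies $M\eta\le M'$ and $S\eta\ne0$, then $\mu_S(M)\le\mu(M')$, the latter being computed over $R'$.
\end{lemma}

\begin{proof}
The field $K=\End_RS$ acts on $S\eta R'$. A simple $(K\otimes R')$-submodule of $S\eta R'$ is, over $R'$, a sum of $j$ copies of one simple module $S'$. Here $\dim K\le j\dim\End_{R'}S'$, so $\mu_{S'}(S\eta R')\ge\dim K$. For each factor $U/W\cong S$ of a composition series of $M$, the module $(U\cap M')/(W\cap M')$ contains a copy of $S\eta R'$. Now sum over these factors.
\end{proof}

For fixed $p$ the next lemma also follows from the periodicity theorem of Harman~\cite{Harman}, who likewise passes to tilting modules. We need a bound independent of $p$, and obtain it from Ringel's construction of these modules~\cite{Ringel}.

\begin{lemma}
\label{Length}
The composition length of the permutation module of $k\Sigma_N$ on the $r$-tuples of distinct points is bounded in terms of $r$ alone.
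\end{lemma}

\begin{proof}
We may assume $N>r$ and extend $k$ to its algebraic closure. Let $E$ be the natural module of $GL_N$. The tilting module $E^{\otimes N}$ has endomorphism ring $k\Sigma_N$, and its weight spaces are the Young permutation modules $M^\nu$. Let $D$ be a simple $k\Sigma_N$-module and $e$ a corresponding primitive idempotent. Then $T=E^{\otimes N}e$ is an indecomposable tilting module, its highest weight $\lambda$ determines $D$, and its weight multiplicities are $t_\nu=[M^\nu:D]$.

Order partitions lexicographically, and let $\Pi$ be the set of partitions of $N$ with first part at least $N-r$. Our module is $M^{(N-r,1^r)}$, and it involves $D$ only if $\lambda\in\Pi$. The size of $\Pi$ and the Kostka numbers $K_{\kappa\nu}$ for $\nu\in\Pi$ are bounded in terms of $r$. Since $t_\lambda=1$, it is enough to prove that
$$
t_\nu\le2\sum_{\kappa>\nu}K_{\kappa\nu}t_\kappa\qquad\text{for }\nu<\lambda .
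$$

Arrange a Weyl filtration of $T$ to pass through submodules $0\ne T'\le T''$, where $T'$ contains the factors $\Delta(\kappa)$ with $\kappa>\nu$, and $T''/T'\cong\Delta(\nu)^j$, and $T/T''$ contains the remaining factors. Then $t_\nu\le j+\sum_{\kappa>\nu}K_{\kappa\nu}t_\kappa$. If $j>\dim\Ext^1(\Delta(\nu),T')$, a copy of $\Delta(\nu)$ splits off $T''$. The projection onto it extends to an endomorphism of $T$, because $\Ext^1(T/T'',T)=0$. This endomorphism is neither nilpotent nor invertible, which is impossible. So $j\le\dim\Ext^1(\Delta(\nu),T')$.

The tensor product of divided powers of $E$ of degrees $\nu_i$ is a projective polynomial module. It maps onto $\Delta(\nu)$, and the kernel has a filtration with $K_{\kappa\nu}$ factors $\Delta(\kappa)$ for each $\kappa>\nu$. As $\dim\Hom(\Delta(\kappa),T')\le t_\kappa$, we get $j\le\sum_{\kappa>\nu}K_{\kappa\nu}t_\kappa$.
\end{proof}

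We return to the notation of Subsection~\ref{Notation}.

\begin{lemma}
\label{Poly}
There is a constant $C(r)$, independent of $p$ and $V$, such that $\mu\big(V^{\otimes j}\otimes(\Sym V/P^r)\big)\le C(r)$ over $k[\End V]$ for $j\le2$.
\end{lemma}

\begin{proof}
Each $P^i/P^{i+1}$ is a quotient of $V^{\otimes i}\otimes\oS\,V$. So it suffices to bound $\mu_S(X)$ for $X=V^{\otimes i}\otimes\oS\,V$ with $i\le r+1$. Let $S$ occur in the component of degree $c$. Enlarging $V$, we may assume that $\dim V>c$.

We claim that $Se_N\ne0$ for some $N$. The commuting idempotents $d_j(0)$ split $S$ into components $S_I$, where $I$ is the set of variables which occur, and $S_I=0$ for $|I|>c$. Take $N$ maximal such that there is a non-zero $w\in S_{\{1,\ldots,N\}}$. For $j\le N$, displaying only the $j$-th variable, we have
$$
w(x_j+x_{N+1})-w(x_j)-w(x_{N+1})\in S_{\{1,\ldots,N+1\}}=0 .
$$
Substituting multiples of $x_j$ for $x_{N+1}$ gives $wd_j(\lambda)=\lambda w$ for all $\lambda$ in the prime field $k$. Hence $we_N=w$.

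The space $Xe_N$ has a basis of monomials $x_{j_1}\otimes\cdots\otimes x_{j_i}\otimes v$, permuted by $\Sigma_N$. Each of $x_1,\ldots,x_N$ other than $x_{j_1},\ldots,x_{j_i}$ has exponent $1$ in $v$. For each of the remaining variables there are at most two possible exponents. So the number of orbits is bounded in terms of $i$, and each orbit is isomorphic to a set of $i'$-tuples of distinct points with $i'\le i$. As $k$ is a splitting field for $\Sigma_N$, Lemmas~\ref{Restrict} and~\ref{Length} finish the proof.
\end{proof}

\begin{lemma}
\label{Bound}
Let $F$ be a free group of finite rank $n$ in a subvariety of $\V$ of finite exponent, and let $M=F'/(F')^p$. Then $\mu(M)\le mC(r)$ over $k[\End F]$, where $m,r$ are given by Lemma~\ref{Law}.
\end{lemma}

\begin{proof}
Write the finite group $H=F/F'$ as $H_p\times H_{p'}$, and put $V=H/H^p$. Let $\bb$ be the ideal of $kH_p$ generated by all $(h-1)^p$. By Lemma~\ref{Law}, $\bb^r$ annihilates $M$, and the $m'$-th powers in $H_{p'}$ act trivially on $M$. The same holds after generators are added to $F$. Let $S$ be a composition factor of $M$.

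Assume first that $H$ acts trivially on $S$. Let $\Delta$ be the augmentation ideal of $kH$. The series $M\Delta^j$ stabilizes at a module with no $H$-trivial factors. The sum of the quotients $M\Delta^j/M\Delta^{j+1}$ is, by means of left-normed commutators, an image of $V\otimes V\otimes(\Sym V/P^r)$. So $\mu_S(M)\le C(r)$.

Now assume that $H$ acts non-trivially on $S$. Add free generators $y,z$ to the generators $x_1,\ldots,x_n$ of $F$, obtaining $\tilde F$ and $\tilde M$. Let $\rho$ be the retraction onto $F$. Then $M=\tilde M\rho$, and $S=\tilde S\rho$ for a composition factor $\tilde S=U/W$ of $\tilde M$. For a word $w$ in $x_1,\ldots,x_n$, Fox differentiation gives elements $\partial_iw\in\Z H$ such that
\begin{equation}
\label{Fox}
w(x_1u_1,\ldots,x_nu_n)=w\prod_iu_i^{\partial_iw}\qquad\text{for all }u_i\in\tilde F'.
\end{equation}
Let $\psi_i$ send $x_i$ to $x_i[y,z]$ and fix the other generators. By~\eqref{Fox}, $\tilde M\rho(\psi_i-1)\le[y,z]kH$.

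Suppose that $\tilde S\rho(\psi_i-1)=0$ for all $i$. Then $[y,z]\partial_iw\in W$ for all $w\in U\rho$. Substituting $x_i$ for $y$ and $g\in F$ for $z$, we get $[x_i,g]\partial_iw\in W$. Formula~\eqref{Fox} with $u_i=[x_i,g]$ now shows that $g$ fixes $w$ modulo $W$, contrary to our assumption. Hence there are an index $i$ and a primitive idempotent $\epsilon$ of $kH_{p'}$ such that $\eta=\rho(\psi_i-1)\epsilon$ does not annihilate $\tilde S$.

Apply Lemma~\ref{Restrict} with $M'=[y,z]\epsilon kH$. Take for $R'$ the span of the endomorphisms which fix $y$ and $z$, preserve $F$, and act trivially on $H_{p'}$. They induce all of $\End V$. The $R'$-module $M'$ is a quotient of $\epsilon kH_{p'}\otimes(kH_p/\bb^r)$. The first factor is a field generated by $m'$-th roots of unity, so it is a trivial $R'$-module of dimension at most $m$. The associated graded module of the second factor is a quotient of $\Sym V/P^r$. Therefore $\mu_S(M)=\mu_{\tilde S}(\tilde M)\le mC(r)$.
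\end{proof}

\begin{theorem}
\label{ThTame}
If a metabelian variety $\V$ contains no $\A_p\A_{p^2}$, then $L(\V)$ satisfies one of the laws $(D_h)$. If $\V$ also has finite exponent, then $L(\V)$ embeds in a cartesian power of a finite lattice.
\end{theorem}

\begin{proof}
The retractions onto the groups $F_n(\V)$ embed $\Fi(F_\infty(\V))$ in the product of the lattices $\Fi(F_n(\V))$. So we consider $F=F_n(\V)$ and look for bounds independent of $n$. Put $C=mC(r)$.

Let $U/W\cong S^t$ be a verbal section of $F$, with $S$ simple and $t\ge2$. The verbal subgroups of finite index in $F/W$ intersect trivially, and $U/W$ has finite length. So one of them meets $U/W$ trivially. Factoring it out, we may assume that $F$ is a finite group as in Lemma~\ref{Bound}. Let $p$ be the exponent of $S$. A verbal section of $F/F'$ of exponent $p$ is simple. Hence $S^{t-1}$ is a section of the Sylow $p$-subgroup $Q$ of $F'$. Let $e$ be a primitive idempotent of the ring induced on $Q$ with $Se\ne0$. Then
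$$
t-1\le\operatorname{rank}Qe=\dim(Q/pQ)e=\mu_S(Q/pQ)\le C .
$$
By Lemma~\ref{Huhn}, $(D_h)$ holds for $h\ge C+1$.

Now let $\V$ have finite exponent, so that $F$ is finite. Each $p^iQ/p^{i+1}Q$ is a quotient of $Q/pQ$. Thus there is $D\ge2$, independent of $n$, which bounds both $|\End S|+1$ and the multiplicity of $S$ for every factor $S$ of a maximal chain in $\Fi(F)$. A finite modular lattice is a subdirect product of simple lattices, one for each projectivity class of its prime intervals; the corresponding projection collapses exactly the prime intervals outside that class. Projective intervals give isomorphic modules, so each such simple factor $K$ of $\Fi(F)$ has length at most $D$.

Take an interval of length two in $K$ with at least three atoms, and a minimal interval of $\Fi(F)$ mapping onto it. By Lemma~\ref{Surj} the map is an isomorphism. So the interval is $\Sub(S\oplus S)$ for some $S$, and it has $|\End S|+1\le D$ atoms. The covers of an element of $K$ are therefore the points of a projective geometry, possibly reducible, of rank at most $D$ with at most $D$ points on a line. There are at most $D^D$ of them, and so $|K|$ is bounded. Only finitely many lattices $K$ occur, and the dual of their product is the required finite lattice.
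\end{proof}

\section{The general criterion and varieties\\ generated by wreath products}

\noindent
Theorems~\ref{ThWild} and~\ref{ThTame} combine into the following statement.

\begin{theorem}[{\sc Main Criterion}]
\label{Main}
For a variety $\V$ of metabelian groups the following conditions are equivalent:
\begin{enumerate}
\item $L(\V)$ is wild;
\item $L(\V)$ satisfies none of the laws $(D_h)$;
\item $\V$ contains $\A_p\A_{p^2}$ for some prime $p$.
\end{enumerate}
If $\V$ has finite exponent, they fail if and only if $L(\V)$ embeds in a cartesian power of a finite lattice.
\end{theorem}

For the last statement, note that a lattice with at most $h$ elements satisfies $(D_h)$, since two of the $y_i$ coincide.

\begin{corollary}
\label{Product}
The lattice $L(\A_m\A_n)$ is wild if and only if $p\mid m$ and $p^2\mid n$ for some prime $p$. Here $m$ or $n$ may be $0$, with $\A_0=\A$.
\end{corollary}

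\begin{proof}
Sufficiency is clear. Let $G$ be the direct wreath product of $C_p$ with an infinite direct power of $C_{p^2}$. If $G\in\A_m\A_n$, then $G'G^n\in\A_m$. As $G'\ne1$, we have $p\mid m$. No non-trivial element of the active group centralizes $G'$, so $p^2\mid n$.
\end{proof}

\begin{corollary}
For non-trivial abelian groups $A$ and $B$, the lattice $L(\var{A\Wr B})$ is wild exactly in the following cases:
\begin{enumerate}
\item $B$ is not of finite exponent;
\item $A$ is not of finite exponent, and the exponent of $B$ is finite but not square-free;
\item both exponents are finite and, for some prime $p$ dividing $\exp A$, the $p$-th powers in the $p$-primary component of $B$ form an infinite group.
\end{enumerate}
\end{corollary}

\begin{proof}
If one of the exponents is infinite, then $\var{A\Wr B}=\var A\var B$ by~\cite[Theorem~6.1]{M1}, and Corollary~\ref{Product} applies. Let $\exp A=m$ and $\exp B=n$ be finite. In case (3) the group $G$ of the preceding proof, which generates $\A_p\A_{p^2}$, embeds in $A\Wr B$.

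Conversely, let $G\in\var{A\Wr B}\subseteq\A_m\A_n$. Then $p\mid m$. Let $m',n'$ be the parts of $m,n$ prime to $p$. If the $p$-group $B^{pn'}$ were finite, $A\Wr B$ would satisfy the law $[x,y,z_1^{pn'},\ldots,z_r^{pn'}]^{m'}=1$ for large $r$. This law fails in $G$.
\end{proof}

\begin{example}
By~\cite[Example~4.6]{M1}, the group $C_p\Wr(C_{p^2}\oplus\sum_{i=1}^\infty C_p)$ generates a proper subvariety of $\A_p\A_{p^2}$. The lattice of subvarieties of the variety which it generates embeds in a power of a finite lattice. This stays true with any finite number of summands $C_{p^2}$. With infinitely many of them the lattice becomes wild.
\end{example}

\section{Equations in the lattice of metabelian varieties}

\noindent
Wildness has an algorithmic consequence which does not depend on Definition~\ref{DefWild}. It excludes any description of the metabelian varieties by parameters for which the existential theory of joins and meets is decidable. The reduction below is the one which Lipshitz~\cite{Lipshitz} used for projective geometries.

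\begin{theorem}
\label{ThUndec}
Let $\V$ be a variety of groups containing $\A_p\A_{p^2}$. No algorithm decides whether a finite system of lattice equations together with one inequation has a solution in $L(\V)$. In particular, the elementary theory of $L(\V)$ is undecidable. The same holds for $L_d(\V)$ if $d\ge2$ and $\V$ contains $\A_p\A$.
\end{theorem}

\begin{proof}
In both cases the dual lattice is a lattice of normal subgroups, and it contains $\Sub k^t$ for every $t$. Gurevich proved that no algorithm separates the quasi-identities true in all semigroups from those false in some finite semigroup~\cite{Gurevich,GL}. Introducing and identifying variables, we may take a quasi-identity in $z_1,\ldots,z_s$ whose premises have the form $z_az_b=z_c$ and whose conclusion is $z_1=z_2$.

Take lattice unknowns $N,E_1,E_2,E_3$ and $Z_a^{ij}$, where $0\le a\le s$ and $1\le i<j\le3$. Impose equations saying that:
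\begin{itemize}
\item each $E_i$ meets the join of the other two in $N$;
\item $Z_a^{ij}$ is a complement of $E_j$ in $[N,E_i\vee E_j]$, and $Z_0^{ij}$ is also a complement of $E_i$;
\item $(Z_a^{12}\vee Z_b^{23})\wedge(E_1\vee E_3)=Z_c^{13}$ for each premise $z_az_b=z_c$, and whenever $(a,b,c)$ is $(a,0,a)$ or $(0,b,b)$.
\end{itemize}
Add the inequation $Z_1^{12}\ne Z_2^{12}$.

Consider a solution in normal subgroups, and work modulo $N$. The product of the $E_i$ is direct, and $Z_a^{ij}=\{u(u\theta_a^{ij})^{-1}\mid u\in E_i\}$ for a map $\theta_a^{ij}\colon E_i\to E_j$. The third group of equations says that $\theta_a^{12}\theta_b^{23}=\theta_c^{13}$. Identify the $E_i$ by the compatible bijections $\theta_0^{ij}$. Then $\theta_a^{ij}$ does not depend on $i,j$, and these transformations violate the quasi-identity.

Conversely, suppose that the quasi-identity fails in a finite semigroup. Represent this semigroup faithfully on some $k^t$. The same formulas define a solution in $\Sub k^{3t}$. An algorithm for our problem would therefore contradict Gurevich's theorem.
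\end{proof}

Theorem~\ref{ThTame} bounds the complexity of the remaining lattices, but it does not list their elements. We leave open the following question.

\begin{problem}
Let $\V$ be a metabelian variety of finite exponent containing no $\A_p\A_{p^2}$. Is the elementary theory of $L(\V)$ decidable?
\end{problem}

\end{document}
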